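\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\slashed D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Coupled Dirac-harmonic maps]{Existence of coupled Dirac-harmonic maps into negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Dirac-harmonic maps whose map part is not harmonic, with prescribed metrics on both the domain and the target. The domain is any closed spin surface of positive genus. The target is any closed negatively curved manifold of dimension at least three whose dimension is odd or whose frame flow is ergodic. Solutions occur in infinitely many homotopy classes. For genus at least two and generic targets, most classes that wind around a suitable closed geodesic contain as many solutions as we wish. We also obtain solutions for an open and dense set of metrics on the three-torus. The proof reduces the system near a long closed geodesic to a cubic Dirac equation twisted by a flat bundle, and this bundle becomes a free parameter.
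\end{abstract}
\maketitle

\section{Introduction}

Dirac-harmonic maps \cite{CJLW} are the critical points of a version of the supersymmetric sigma model with commuting fields. Such a critical point consists of a map $u:M\to N$ and a spinor $\psi$ along $u$. It is called \emph{coupled} if $u$ is not harmonic. Only in this case does the spinor exert a force on the map.

On closed domains, the general existence methods do not give coupling. The index theory of Ammann and Ginoux \cite{AG} produces spinors along harmonic maps. The heat flows of Wittmann \cite{Wi} and of Jost and Zhu \cite{JZ1} run through maps along which the Dirac operator has minimal kernel, and Ammann \cite{Am} proved that a solution with minimal kernel is uncoupled. He asked whether coupled solutions from closed manifolds exist at all. Examples were found recently by B\'ek\'esi \cite{Be}, on certain products with a circle, and by Jost and Zhu \cite{JZ2}, on two-tori. In \cite{JZ3}, Jost and Zhu determined all homotopy classes of maps from a two-torus to an oriented surface that contain a coupled solution. For the higher dimensional targets in \cite{JZ2}, a totally geodesic surface or a special closed curve is needed. To our knowledge, the literature contains no existence theorem for an arbitrary surface of genus at least two, or for a generic target of dimension at least three.

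The difficulty is that $u$ has to lie in the set where the kernel of the Dirac operator jumps. For maps from a torus to a surface, this set is described by two periods of a connection form, and one can minimize the energy on it \cite{JZ3}. In general the connection is not abelian and no such description is available. We use a different method and obtain the following results. All manifolds are connected. If $N$ is not orientable, its frame flow means that of the oriented double cover.

\begin{thm}\label{main}
Let $M$ be a closed surface of positive genus with any metric and any spin structure. Let $N$ be a closed manifold of negative sectional curvature and dimension $n\geq3$. Suppose that $n$ is odd or that the frame flow of $N$ is ergodic. Then infinitely many homotopy classes of maps from $M$ to $N$ contain a smooth coupled Dirac-harmonic map.
\end{thm}

The frame flow is ergodic for an open and dense set of negatively curved metrics \cite[Section 5]{Br2}. It is also ergodic if the curvature lies in $[-1,-\frac23]$ \cite[Theorem 1.2]{CLMS}, \cite{BG}. In particular, we have the following corollary.

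\begin{cor}
Let $N$ be a closed manifold of dimension $n\geq3$. For an open and dense set of negatively curved metrics on $N$, and for all of them if $n$ is odd, every closed spin surface of positive genus admits coupled Dirac-harmonic maps into $N$.
\end{cor}

The homotopy classes are explicit. Let $\cH$ be the space of harmonic one-forms on $M$ with the $L^2$ product, and let $\cH_{\mathbb Z}$ be the lattice of forms with integer periods. A unit speed closed geodesic $\gamma$ of length $\ell$ and a form $v\in\cH_{\mathbb Z}$ define the harmonic map
\[
u_{\gamma,v}(x)=\gamma\Big(\ell\int_{x_0}^xv\Big).
\]
For $v\ne0$ it is the only harmonic map in its class, up to translation along $\gamma$ \cite{Ha}. Coupled solutions behave very differently.

\begin{thm}\label{many}
Let $N$ be a closed oriented manifold of dimension $n\geq3$ with nonconstant negative curvature and ergodic frame flow. Let $M$ be a closed spin surface of genus at least two. For every $r\in\mathbb N$ and $\varepsilon>0$ there is a closed geodesic $\gamma$ with the following property. For all $v\in\cH_{\mathbb Z}$ outside a set of upper density less than $\varepsilon$, the class of $u_{\gamma,v}$ contains $r$ coupled Dirac-harmonic maps with different energies.
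\end{thm}

The method does not rely on conformal invariance of the action, and it also works in dimension three.

\begin{thm}\label{three}
Let $N$ be as in Theorem \ref{many}. Let $M$ be a closed spin three-manifold whose triple cup product on $H^1(M;\R)$ is nonzero, for instance $T^3$. For a $C^\infty$-open and dense set of metrics on $M$, infinitely many homotopy classes of maps from $M$ to $N$ contain a smooth coupled Dirac-harmonic map.
\end{thm}

\begin{rmk}
We do not prove existence in every homotopy class. Spherical domains are not covered, and neither are even-dimensional targets with non-ergodic frame flow, such as K\"ahler manifolds.
\end{rmk}

Let us describe the proof. If $u_{\gamma,v}$ has gradient of size $k\gg1$, a normal displacement of size $1/k$ changes the pulled back connection by an amount of order one. We solve for the displacement that a given spinor causes and average along $\gamma$. What remains is a cubic Dirac equation of Thirring type, twisted by the flat bundle $u_{\gamma,v}^*TN$. By Brin's work on frame flows, these bundles become dense in a torus of flat bundles. The discrete choice of a homotopy class thus turns into a continuous parameter, and we can bifurcate from the flat bundles that carry harmonic spinors. The use of holonomy along a closed curve to create harmonic spinors goes back to \cite{Be,JZ2}, where the maps factor through curves or are products with such maps. Our finite dimensional reduction follows the usual perturbation theory of critical manifolds, see \cite{AM}.

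The paper proceeds as follows. Section 2 fixes the notation and selects the closed geodesics. In Section 3 we pass from the cubic equation to Dirac-harmonic maps. In Section 4 we solve the cubic equation and prove the three theorems. The Appendix contains the estimates for the normal displacement and a spectral lemma.

\section{Preliminaries}

Let $M$ be a closed spin manifold of dimension $m$. We use the real inner product on spinors and write $(\cdot,\cdot)$ for $L^2$ products. On $\so(n)$ we put $\langle A,A'\rangle=\sum_{i<j}A_{ij}A'_{ij}$ and $(x\wedge x')_{ij}=x_ix'_j-x'_ix_j$, so that $\langle A,x\wedge x'\rangle=\langle x,Ax'\rangle$. An $\so(n)$-valued one-form $A$ acts on $\Sigma M\otimes_\R\R^n$ by Clifford and matrix multiplication, and we set $\D_A=\slashed\partial+A\cdot$. The \emph{current} of a spinor $\psi$ is the $\so(n)$-valued one-form defined by
\[
\langle A,J(\psi)\rangle=\tfrac12\langle\psi,A\cdot\psi\rangle .
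\]
With $E(u)=\frac12\int_M|du|^2$, the action is $L(u,\psi)=E(u)+\frac12(\psi,\D^u\psi)$. If $\xi$ is the variation field of $u$, then
\begin{equation}\label{var}
\frac{dL}{dt}=(\mathcal R-\tau(u),\xi)+(\D^u\psi,\nabla_t\psi),\qquad
\langle\mathcal R,\xi\rangle:=\langle R(\xi,du),J(\psi)\rangle .
\end{equation}
Dirac-harmonic maps are the solutions of $\tau(u)=\mathcal R$, $\D^u\psi=0$.

If $m=2$, the spin structure is a square root $S$ of the canonical bundle. After conjugating and rescaling the negative half-spinor, $\psi$ becomes a pair $(a,b)$ of sections of $S\otimes\C^n$, and
\begin{equation}\label{ab}
\tfrac12(\psi,\D_A\psi)=\re\int_M\langle b,\bar\partial_Aa\rangle .
\end{equation}
Here the product on $\C^n$ is complex bilinear. The integral is skew in $(a,b)$, so $L$ and $J$ are invariant under the action of $\Gamma=SL_2(\C)$ on the pair $(a,b)$. If $m=1$, we write $\psi=a+ib$ with $a,b$ real. Then $\frac12(\psi,\D_A\psi)=\int\langle b,d_Aa\rangle$, and the same holds with $\Gamma=SL_2(\R)$. For $m\geq3$ we let $\Gamma$ be trivial. We denote the Lie algebra of $\Gamma$ by $\mathfrak g$. In all cases
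\begin{equation}\label{noether}
(\D^u\psi,X\psi)=0\qquad\text{for all }X\in\mathfrak g .
\end{equation}

Now let $N$ be as in Theorem \ref{main}. After scaling and passing to a double cover, $N$ is oriented and has curvature at most $-1$. The frame flow $F\mapsto F_s$ transports an oriented orthonormal frame $F=(e_0,\dots,e_{n-1})$ in parallel along the geodesic with initial velocity $e_0$. By Brin \cite{Br1}, see also \cite[Section 3]{CLMS}, there are a closed subgroup $H\subset SO(n-1)$ and a flow-invariant principal $H$-subbundle $\mathcal Q$ of the frames over the unit tangent bundle on which the flow is ergodic. The probability measure in question is locally the product of the Liouville and Haar measures. Ergodicity of the frame flow means $H=SO(n-1)$, and this holds for odd $n\neq7$ \cite{BG}.

If $n=7$, the structure group of $TS^6$ reduces to the identity component $H^0$. The Euler class of $TS^6$ is nonzero, so $\pi_5(H^0)$ is infinite. Hence $H^0$ has a simple factor of type $A_2$ or $A_3$, and it is $SU(3)$, $U(3)$ or $SO(6)$.

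In each case, a maximal torus $T\subset H$ with Lie algebra $\mathfrak t$ gives a splitting
\[
\R^n=V_0\oplus V_1\oplus\dots\oplus V_d .
\]
The fixed space $V_0$ contains $e_0$ and has dimension one if $n$ is odd, two if $n$ is even. The other $V_i$ are planes, rotated with pairwise linearly independent nonzero weights $w_i\in\mathfrak t^*$. Let $Q\in V_1\wedge V_1$ be the unit element with $X|_{V_1}=w_1(X)Q$ for $X\in\mathfrak t$.

For $y\perp e_0$ we define, with components taken in the frame $F_s$,
\[
K(s)y=-R(y,e_0)e_0,\qquad B(s)y=R(y,e_0)\in\so(n).
\]
Since $K\geq1$, for each $q\in\so(n)$ the equation
\begin{equation}\label{ode}
-\eta''+K\eta=B^*q
\end{equation}
has exactly one bounded solution $\eta=Y(s)q$ on $\R$. By the maximum principle, $Y$ and $Y'$ are bounded uniformly in $F$. By uniqueness, they depend continuously on $F$. Put
\[
\mathcal G(F)=B(0)Y(0),\qquad G=\int_{\mathcal Q}\mathcal G\in\operatorname{End}(\so(n)),\qquad G[q]=\langle Gq,q\rangle .
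\]

\begin{lem}\label{cases}
The operator $G$ is symmetric, nonnegative and commutes with $\Ad H$. Unless $N$ has constant curvature and even dimension, $G[\cdot]$ is positive definite on $V_0\wedge V_1$ and one of the following holds.
\begin{enumerate}
\item[(I)] $G[Q]>0$ and $GQ\perp V_0\wedge V_0$.
\item[(II)] $GQ=0$ and $V_0=\R e_0$.
\end{enumerate}
The targets in Theorem \ref{many} satisfy {\rm(I)}.
\end{lem}

\begin{proof}
The invariance under $H$ is clear. By \eqref{ode} and the flow invariance of the measure,
\[
\langle Gq,\tilde q\rangle=\int_{\mathcal Q}\langle Y'q,Y'\tilde q\rangle+\langle KYq,Y\tilde q\rangle .
\]
So $G$ is symmetric and nonnegative, and $G[q]=0$ only if $B^*q=0$ on all of $\mathcal Q$. We have $B^*(e_0\wedge y)=Ky$, hence $Y(e_0\wedge y)=y$ and $G[e_0\wedge y]\geq|y|^2$. This settles the alternative for odd $n$.

Let $H=SO(n-1)$. If $G[Q]=0$, then $\langle R(e_1,e_0)e_1,e_2\rangle=0$ for all orthonormal triples. By the lemmas of Cartan and Schur, the curvature is then constant. Suppose that $G[Q]>0$ and $n$ is even. The average of $R$ over all frames is a constant curvature tensor. Hence $G(e_0\wedge y)=\int_{\mathcal Q}R(y,e_0)$ is a positive multiple of $e_0\wedge y$. So $G$ preserves the irreducible module $\so(n-1)$ and acts on it by the scalar $G[Q]$. This gives the remaining assertions.
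\end{proof}

\begin{lem}\label{geod}
There are closed geodesics $\gamma_j$ of length $\ell_j\to\infty$ and parallel frames $F^j_s$ along them, with $F^j_{s+\ell_j}=F^j_sP_j$, such that
\begin{enumerate}
\item $P_j\in T$, and $P_j$ converges to a topological generator of $T$;
\item $\frac1{\ell_j}\int_{i\ell_j}^{(i+1)\ell_j}\mathcal G(F^j_s)\,ds\to G$, uniformly in $i\in\mathbb Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ generate a dense subgroup of $T$. Choose $F\in\mathcal Q$ with equidistributed forward orbit, and times $t_j\to\infty$ with $F_{t_j}\to FP$. The Anosov closing lemma \cite{KH} gives closed geodesics of length $\ell_j=t_j+o(1)$ that shadow the geodesic of $F$ on $[0,t_j]$. The distance at time $s$ is $o(1)(e^{-cs}+e^{-c(t_j-s)})$, so the strip between the two geodesics has area $o(1)$. Therefore some parallel frame $F^j_s\in\mathcal Q$ along $\gamma_j$ stays $o(1)$-close to $F_s$ on $[0,\ell_j]$. It follows that $P_j\in H$, that $P_j\to P$, and that (2) holds for $i=0$. The other averages are conjugate to this one under $H$, which fixes $G$. Finally we change $F^j$ by an element of $H^0$ that conjugates $P_j$ into $T$, and pass to a subsequence.
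\end{proof}

Suppose that $N$ has constant curvature and even dimension. The direction in $V_0$ orthogonal to $e_0$ is then a periodic parallel field along $\gamma_j$. It is normal to a totally geodesic immersed hypersurface around $\gamma_j$. Dirac-harmonic maps into this hypersurface are Dirac-harmonic in $N$. We work in the hypersurface, that is, we delete this direction from $\R^n$. Since $B^*Q=0$, we are then in case (II). So from now on the conclusion of Lemma \ref{cases} holds without exception.

\section{Dirac-harmonic maps near a long closed geodesic}

In this section the dimension of $M$ is arbitrary.

\subsection{The limit functional}

Fix $\Lambda\in\cH\otimes\mathfrak t$ and a form $\omega\in\cH$ of norm one whose zeros, if any, are nondegenerate. Put $\nu=\omega/|\omega|$ and $J_\nu=\langle J,\nu\rangle\in\so(n)$. Fix $p>2m$. On $W^{1,p}(\Sigma M\otimes\R^n)$ we consider the $\Gamma$-invariant functional
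\[
I_\Lambda(\psi)=\frac12(\psi,\D_\Lambda\psi)-\frac12\int_MG[J_\nu(\psi)] .
\]
Its $L^2$ gradient is
\[
\nabla I_\Lambda(\psi)=\D_{A(\psi)}\psi,\qquad A(\psi)=\Lambda-GJ_\nu(\psi)\,\nu .
\]
The Hessian $\nabla^2I_\Lambda(\psi):W^{1,p}\to L^p$ is symmetric and Fredholm of index zero.

A \emph{reduction} of $I_\Lambda$ consists of a compact connected manifold $\cC$, possibly with boundary, and smooth families of spinors $\psi_z$ and of finite dimensional real spaces $N_z$ of continuous spinors, $z\in\cC$, with the following properties.
\begin{enumerate}
\item[(R1)] $\nabla I_\Lambda(\psi_z)\in N_z$. If $\varphi\perp N_z$ and $\nabla^2I_\Lambda(\psi_z)\varphi\in N_z$, then $\varphi=0$.
\item[(R2)] No nonzero element of $N_z$ is orthogonal to $d\psi_z(T_z\cC)+\mathfrak g\psi_z$.
\item[(R3)] $GJ_\nu(\psi_z)\not\equiv0$ for all $z$, and $I_\Lambda(\psi_z)$ does not attain its maximum on $\partial\cC$.
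\end{enumerate}
For example, call a critical point $\psi$ \emph{nondegenerate} if its Hessian has kernel $\mathfrak g\psi$. If also $GJ_\nu(\psi)\not\equiv0$, it is a reduction with $\cC$ a point and $N_z=\mathfrak g\psi$.

A sequence $v_j\in\cH_{\mathbb Z}$ is \emph{adapted} to $(\omega,\Lambda)$ if
\[
\|v_j\|\to\infty,\qquad\omega_j:=\frac{v_j}{\|v_j\|}\to\omega,\qquad P_j^{-\int_\alpha v_j}\to\exp\int_\alpha\Lambda\quad\text{for every loop }\alpha .
\]
Here $j$ may run through a subsequence. Adapted sequences exist. Indeed, the groups generated by the $P_j$ become dense in $T$, and for fixed $j$ the integers $i$ with $P_j^i$ in a given open set have bounded gaps if there is one at all.

The main result of this section is the following.

\begin{thm}\label{transfer}
Suppose that $I_\Lambda$ has a reduction and that $v_j$ is adapted to $(\omega,\Lambda)$. Then for large $j$ there are a smooth coupled Dirac-harmonic map $(u_j,\psi_j)$ with $u_j$ homotopic to $u_{\gamma_j,v_j}$ and a point $z_j\in\cC$ such that
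\begin{equation}\label{excess}
E(u_j)=E(u_{\gamma_j,v_j})+\frac12\int_MG[J_\nu(\psi_{z_j})]+o(1).
\end{equation}
\end{thm}

Homotopic harmonic maps into $N$ have the same energy \cite{Ha}, and $E(u_{\gamma_j,v_j})\to\infty$. So the theorem always gives infinitely many homotopy classes, also after projecting from a double cover.

\subsection{The equations in Fermi coordinates}

We often drop the index $j$. Put $k=\ell_j\|v_j\|$. Choose $\Lambda_j\to\Lambda$ in $\cH\otimes\mathfrak t$ with $\exp\int_\alpha\Lambda_j=P_j^{-\int_\alpha v_j}$. A hat denotes the primitive on the universal cover $\tilde M$ that vanishes at a base point.

Write $P_j=\exp(\ell_jX_j)$ with $X_j\in\mathfrak t$ and $X_j\to0$. For $s_0\in\R$ we use the parallel frame $s\mapsto F^j_{s_0+s}\exp(-s_0X_j)$. It is $\ell_j$-periodic in $s_0$, and its holonomy is $P_j$. From now on $K,B,Y$ refer to this frame. Let $(s,y)$ be the associated Fermi coordinates, and extend the frame by radial parallel transport. The metric and the connection form are
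\begin{gather*}
\big(1+\langle Ky,y\rangle+O(|y|^3)\big)ds^2+O(|y|^2)\,ds\,dy+\big(1+O(|y|^2)\big)dy^2,\\
\big(By+O(|y|^2)\big)ds+O(|y|)\,dy .
\end{gather*}
All coefficients have derivatives in $(s_0,s,y)$ that are bounded independently of $j$.

We look for $u$ in the form $(s,y)$ with
\begin{equation}\label{ansatz}
s=k\hat\omega_j+\sigma,\qquad\sigma:M\to\R,\qquad y(\alpha x)=P_j^{-\int_\alpha v_j}y(x)\quad(\alpha\in\pi_1M,\ x\in\tilde M).
\end{equation}
Such a map descends to $M$ and is homotopic to $u_{\gamma_j,v_j}$. The pulled back frame multiplied by $\exp\hat\Lambda_j$ also descends, and we use it to regard $\psi$ as a section of $\Sigma M\otimes\R^n$. In the Fermi frame the current is $\tilde J=\Ad(\exp\hat\Lambda_j)J(\psi)$.

With a large constant $\beta$, fixed in the Appendix, put
\[
\varrho=(\beta k+k^2|\omega_j|^2)^{1/2},\qquad\|y\|_\varrho=\sup(\varrho|y|+|dy|),\qquad\mathcal X_0=C^1(M)\times C^0(\Sigma M\otimes\R^n).
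\]
Suppose that $\|y\|_\varrho$ and $\|(\sigma,\psi)\|_{\mathcal X_0}$ are bounded. Then $|y|=O(k^{-1/2})$ and $|y||ds|=O(1)$. The Christoffel symbols satisfy
\[
\Gamma^y_{ss}=-Ky+O(|y|^2),\quad\Gamma^s_{ss}=\tfrac12\langle K'y,y\rangle+O(|y|^3),\quad\Gamma^s_{sy}=Ky+O(|y|^2),
\]
and the others are $O(|y|)$. Hence the $y$- and $s$-components of $\tau(u)=\mathcal R$ read
\begin{gather}
-\Delta y+k^2|\omega_j|^2K(s)y=-kB(s)^*\langle\tilde J,\omega_j\rangle+O(1),\label{yeq}\\
\Delta\sigma=\mathcal F_j:=-\tfrac12\langle K'y,y\rangle|ds|^2-2\langle Ky,\langle dy,ds\rangle\rangle-\langle B\,dy,\tilde J\rangle+O(k^{-1/2}).\label{seq}
\end{gather}
Moreover $\D^u=\D_{A_j}$, and
\begin{gather}
A_j=\Lambda_j+\Ad(\exp(-\hat\Lambda_j))(By)\,ds+O(k^{-1/2}),\label{conn}\\
\mathcal E_j:=|du|^2-|ds|^2=\langle Ky,y\rangle|ds|^2+|dy|^2+O(k^{-1/2}).\label{dens}
\end{gather}
The error terms contain no second derivatives. They are measured in $C^0$, and their derivatives of each order with respect to $(s_0,\sigma,\psi,y)$, in the norms above, obey the same bounds.

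The following lemma is proved in the Appendix.

\begin{lem}\label{normal}
Fix a ball in $\mathcal X_0$. For large $j$, all $s_0$ and all $(\sigma,\psi)$ in the ball, \eqref{yeq} has a solution $y=y_j(s_0,\sigma,\psi)\in W^{2,p}_{\rm loc}$ as in \eqref{ansatz}. It is smooth in $(s_0,\sigma,\psi)$ and $\ell_j$-periodic in $s_0$. Together with its derivatives of each order in these variables, it is bounded in $\|\cdot\|_\varrho$ independently of $j$. For fixed $(\sigma,\psi)$ and $q=\langle\tilde J,\nu\rangle$,
\begin{equation}\label{profile}
k|\omega_j|y+Y(s)q\to0,\qquad dy+Y'(s)q\,\nu\to0,
\end{equation}
locally uniformly on $\{\omega\neq0\}$ and uniformly in $s_0$.
\end{lem}

We insert this solution into $\mathcal F_j$, $A_j$ and $\mathcal E_j$. They become maps of $(s_0,\sigma,\psi)$ into $L^\infty$, with derivatives of each order bounded independently of $j$.

\begin{lem}\label{average}
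For fixed $(\sigma,\psi)$ and any sequence of values of $s_0$,
\[
\mathcal F_j\rightharpoonup0,\qquad A_j\rightharpoonup A(\psi),\qquad\mathcal E_j\rightharpoonup G[J_\nu(\psi)]\qquad\text{weakly}^*\text{ in }L^\infty .
\]
\end{lem}

\begin{proof}
By boundedness it suffices to work near a point where $\omega\neq0$. Write $\eta=Y(s)q$, and let a prime denote $\partial_s$ at fixed $q$. By \eqref{profile} and \eqref{ode}, up to uniformly small terms,
\begin{align*}
\mathcal F_j&=-\tfrac12\langle K'\eta,\eta\rangle-2\langle K\eta,\eta'\rangle+\langle\eta',B^*q\rangle=-\tfrac12\big(\langle K\eta,\eta\rangle+|\eta'|^2\big)',\\
A_j&=\Lambda_j-\Ad(\exp(-\hat\Lambda_j))(BYq)\,\nu,\\
\mathcal E_j&=\langle K\eta,\eta\rangle+|\eta'|^2=\langle BYq,q\rangle+\langle\eta,\eta'\rangle' .
\end{align*}
These are sums of products of a uniformly convergent continuous function of $x$ and a bounded function of $s$. The function $s/k$ converges to $\hat\omega$ in $C^1$, so we can use it as a coordinate. One period of $\gamma_j$ corresponds to an interval of length $1/\|v_j\|\to0$ in this coordinate. By Lemma \ref{geod}, the averages of $BY$ over consecutive periods tend to $G$. The averages of the derivatives of bounded functions are $O(1/\ell_j)$. Since $G$ commutes with $\Ad T$, the lemma follows.
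\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
{\bf Step 1:} Solving the system up to finitely many multipliers.

For $s_0\in\R$ and $z\in\cC$ we seek $\sigma$ of mean zero, a spinor $\psi$ and $\lambda\in N_z$ with
\begin{equation}\label{proj}
\sigma=\Delta^{-1}\mathcal F_j,\qquad\psi+(\slashed\partial+i)^{-1}(A_j\cdot\psi-i\psi-\lambda)=0,\qquad\psi-\psi_z\perp N_z .
\end{equation}
Here $\Delta^{-1}$ is the Green operator, which annihilates constants. We take $(\sigma,\psi)$ in $\mathcal X=C^{1,1/2}\times C^{1/2}$.

The operator $(\Delta^{-1},(\slashed\partial+i)^{-1})$ is compact from $L^p$ to $\mathcal X$. So by Lemma \ref{average}, the maps in \eqref{proj} converge pointwise, uniformly in $s_0$, to those with $0$ and $A(\psi)$ in place of $\mathcal F_j$ and $A_j$. The nonlinear terms are uniformly Lipschitz on balls of $\mathcal X_0$, and bounded subsets of $\mathcal X$ are precompact in $\mathcal X_0$. Hence the convergence is uniform on bounded subsets of $\mathcal X$. By interpolation with the uniform $C^3$ bounds, it holds in $C^2$ with respect to all variables, including $s_0$.

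The limit system does not depend on $s_0$ and has the solution $(0,\psi_z,\nabla I_\Lambda(\psi_z))$. Its linearization there is Fredholm of index zero, and it is injective by (R1). By the implicit function theorem, for large $j$ the system \eqref{proj} has a unique nearby solution. It is $\ell_j$-periodic in $s_0$, and as a function of $(s_0,z)$ it converges in $C^1$ to the limit solution. The corresponding pair satisfies $u\in W^{2,p}$, $\psi\in W^{1,p}$ and
\begin{equation}\label{mult}
\mathcal R-\tau(u)=\lambda_0\partial_s,\qquad\D^u\psi=\lambda,
\end{equation}
where $\lambda_0\to0$ is the mean value of $\mathcal F_j$.

{\bf Step 2:} The multipliers vanish at some point.

Let $f_j(s_0,z)=L(u,\psi)$, a $C^1$ function on $(\R/\ell_j\mathbb Z)\times\cC$. For a unit tangent vector $(\dot s_0,\dot z)$, the variation field of $u$ is $\dot s_0\partial_s+o(1)$. Since $X_j\to0$ and the connection form is $O(|y|)$, the covariant variation of the spinor is $d\psi_z(\dot z)+o(1)$. Thus \eqref{var} and \eqref{noether} give
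\begin{equation}\label{linear}
\begin{split}
df_j(\dot s_0,\dot z)&=\lambda_0\big(\operatorname{vol}(M)\dot s_0+o(1)\big)+\big(\lambda,d\psi_z(\dot z)+o(1)\big),\\
0&=\big(\lambda,X\psi_z+o(1)\big)\qquad(X\in\mathfrak g,\ |X|=1).
\end{split}
\end{equation}
In particular the differential of $f_j(s_0,\cdot)$ converges uniformly to that of $I_\Lambda(\psi_z)$. As $\cC$ is connected, (R3) shows that for large $j$ a maximum point $(s_0,z_j)$ of $f_j$ is interior. There $df_j=0$, and \eqref{linear} is a homogeneous linear system for $(\lambda_0,\lambda)$. Without the terms $o(1)$ it is injective by (R2), uniformly on the compact set $\cC$. Hence $\lambda_0=0$ and $\lambda=0$ for large $j$. By \eqref{mult} we have a Dirac-harmonic map, and it is smooth by elliptic regularity.

{\bf Step 3:} The solution is coupled.

Since $\omega_j$ is harmonic, $2E(u)=k^2+\int|d\sigma|^2+\int\mathcal E_j$, and $k^2=2E(u_{\gamma_j,v_j})$. We have $\sigma\to0$ and $\psi-\psi_{z_j}\to0$. So Lemma \ref{average} and the uniform Lipschitz bound give \eqref{excess}. By (R3), $E(u)>E(u_{\gamma_j,v_j})$ for large $j$, and therefore $u$ is not harmonic.
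\end{proof}

\section{Existence of coupled Dirac-harmonic maps}

\subsection{Surfaces}

Let $M$ have genus $g\geq2$. Write $\omega=\re\varpi$, where $\varpi$ is a holomorphic one-form with simple zeros. Almost every $\omega$ is of this kind. For a complex one-form $\theta$ put $\theta_\perp=*(\theta\wedge\nu)$. If $\theta$ has type $(1,0)$, then $\theta_\perp=-i|\omega|\theta/\varpi$. By \eqref{ab},
\begin{equation}\label{Jnu}
J_\nu(a,b)=\re(b\wedge a)_\perp=|\omega|\im\frac{b\wedge a}{\varpi}.
\end{equation}

For $\eta\in\cH$ let $L_\eta$ be the trivial line bundle with connection $d+i\eta$, and let
\[
\Theta=\{\eta\in\cH:\ H^0(S\otimes L_\eta)\neq0\}.
\]
This is the lift of the theta divisor. We recall the following facts \cite[Chapter IV]{ACGH}. The set $\Theta$ is analytic of real codimension two, and $h^0(S\otimes L_\eta)=h^0(S\otimes L_{-\eta})$. The points with $h^0=1$ are smooth and dense in $\Theta$. At such a point let $a_1$ span $H^0(S\otimes L_\eta)$, let $b_1$ span $H^0(S\otimes L_{-\eta})$, and put $\kappa=a_1b_1$. Then the normal space of $\Theta$ is $\{\re(c\kappa):c\in\C\}$.

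Fix such an $\eta$ with $L_\eta$ nontrivial, and choose $\varpi\notin\C\kappa$. Since the weights are pairwise independent, there is $\Lambda_0$ with $w_1(\Lambda_0)=\eta$ and $w_i(\Lambda_0)\notin\Theta$ for $i\geq2$. Then $\ker\D_{\Lambda_0}=Z_0\oplus Z_1$, where $Z_i$ consists of spinors with values in $V_i$.

Take $\epsilon\in V_1\otimes\C$ with $Q\epsilon=i\epsilon$ and $\langle\epsilon,\bar\epsilon\rangle=1$, so that $\bar\epsilon\wedge\epsilon=iQ$. The space $Z_1$ consists of the pairs of linear combinations of $a_1\epsilon$ and $b_1\bar\epsilon$. We put
\[
\psi_c=(a_1\epsilon,\,cb_1\bar\epsilon),\quad c\in\C,\qquad\text{so that}\qquad J(\psi_c)=\re(c\kappa)\,Q .
\]
Let $J'_c$ be the differential of $J_\nu$ at $\psi_c$. For $c\neq0$ we have three properties.
\begin{enumerate}
\item[(a)] \emph{The orbit $\Gamma\psi_c$ is transversal in $Z_1$ to the line $\{\psi_{c'}\}$.} Indeed $Z_1$ is a space of $2\times2$ matrices, $\psi_c=\operatorname{diag}(1,c)$, and the orbit is a level set of the determinant.
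\item[(b)] \emph{$J_\nu(\psi_c)\not\equiv0$.} Otherwise the meromorphic function $c\kappa/\varpi$ would be purely imaginary, hence constant.
\item[(c)] \emph{$J'_c$ is injective on $Z_0$.} By \eqref{Jnu}, $J'_c(a_0,b_0)=0$ means $a_1b_0/\varpi=-\overline{cb_1a_0/\varpi}$. This section of $L_\eta\otimes V_0$ is both meromorphic and antimeromorphic. So it is parallel, and it vanishes because $L_\eta$ is nontrivial.
\end{enumerate}

In case (II) we also need the quadratic form
\[
H_c(\varphi)=(\varphi,\D_{\Lambda_0}\varphi)-\int_MG[J'_c\varphi],\qquad\varphi\perp Z_1,
\]
and the following lemma, which is proved in the Appendix.

\begin{lem}\label{arc}
In case {\rm(II)} there is a smooth arc in $\C\setminus\{0\}$, with nowhere vanishing curvature, along which $H_c$ has a nontrivial kernel.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{transfer} it suffices to find one reduction. We take $\Lambda=\Lambda_0+\delta^2\dot\Lambda$ with small $\delta>0$. The function
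\[
\mu(c):=\tfrac12(\psi_c,\dot\Lambda\cdot\psi_c)=\big(w_1(\dot\Lambda),\re(c\kappa)\big)
\]
can be made any real linear function of $c$ by the choice of $\dot\Lambda$.

{\bf Step 1:} Case (I).

We restrict $I_\Lambda$ to the affine space of spinors $\psi=\delta(\psi_c+\varphi_0)+\delta^2\varphi$ with $\varphi_0\in Z_0$ and $\varphi\perp Z_0\oplus Z_1$. Then $\delta^{-4}I_\Lambda(\psi)$ is a polynomial in $\delta$. Its value at $\delta=0$ is
\[
\frac12(\varphi,\D_{\Lambda_0}\varphi)+\mu(c)-\frac12\int_MG[J_\nu(\psi_c)+J'_c\varphi_0+J_\nu(\varphi_0)] .
\]
The three terms in the bracket lie in $\R Q$, $V_0\wedge V_1$ and $V_0\wedge V_0$. These spaces are $G$-orthogonal, by $T$-invariance and (I). By (b), $\int G[J_\nu(\psi_c)]$ is a positive definite quadratic form in $c$. So for $\mu\neq0$ there is a critical point with $c\neq0$ and $\varphi_0=\varphi=0$. Its Hessian is block diagonal. It is negative definite in $c$, negative definite in $\varphi_0$ by (c), and invertible in $\varphi$.

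By the implicit function theorem this critical point persists for small $\delta$. By (a) and $\Gamma$-invariance, it is a nondegenerate critical point of $I_\Lambda$ on the whole space. We have $GJ_\nu(\psi)=\delta^2GJ_\nu(\psi_c)+O(\delta^3)\not\equiv0$, so it is a reduction.

{\bf Step 2:} Case (II).

We restrict $I_\Lambda$ to the affine space $\mathcal S$ of spinors $\psi=\psi_c+\delta\varphi$ with $\varphi\perp Z_1$. Since $GQ=0$, the function $\delta^{-2}I_\Lambda(\psi)$ is a polynomial in $\delta$. Its value at $\delta=0$ is
\[
F(c,\varphi)=\mu(c)+\tfrac12H_c(\varphi).
\]
Write $\varphi=(a',cb')$. In the variables $(a',b')$ the two terms of $H_c$ are homogeneous in $c$ of degrees one and two. So on the kernel of $H_c$, its derivative under dilation of $c$ is $-\int G[J'_c\varphi]$. This is negative definite. Indeed, a kernel element with $GJ'_c\varphi=0$ satisfies $\D_{\Lambda_0}\varphi=0$. It then lies in $Z_0$ and vanishes by (c).

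Choose $c_0$ on the arc of Lemma \ref{arc} where $\dim\ker H_c$ is least. This dimension is constant along the arc near $c_0$. Let $h$ be a defining function of the arc. We complete the square in a complement of $\ker H_{c_0}$. This leaves a form on $\ker H_{c_0}$, smooth in $c$, which vanishes along the arc and has a definite transversal derivative. After a smooth $c$-dependent linear change of variables, and with the appropriate sign of $h$,
\[
F=\mu(c)-\tfrac12h(c)|\zeta|^2+(\text{a nondegenerate form in the other variables}),\qquad\zeta\in\ker H_{c_0}.
\]
Take $\mu=\frac12dh_{c_0}$. Then the sphere $\{c=c_0,\ |\zeta|=1\}$ consists of critical points. If $c(t)$ parametrizes the arc, the Hessian in the variables $(h,|\zeta|,t)$ has determinant $-\mu(c'')$. This is nonzero because the arc is curved. So the Hessian of $F$ is nondegenerate in the directions normal to the sphere.

Let $\cC$ be a component of this sphere, viewed in the variables $(c,\varphi)$. For small $\delta$, the implicit function theorem gives a nondegenerate critical point $\psi_z$ of $\delta^{-2}I_\Lambda$ on the affine $L^2$-normal space of $\cC$ at each $z$. This normal space corresponds to an affine subspace of $\mathcal S$. Let $N_z$ be the orthogonal complement of its direction in the space of all spinors. Then (R1) holds, and (R2) follows from (a). Moreover $GJ_\nu(\psi_z)=\delta GJ'_{c_0}\varphi+O(\delta^2)$ with $0\neq\varphi\in\ker H_{c_0}$, which gives (R3).

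{\bf Step 3:} Genus one.

By conformal invariance we may assume that $M$ is flat. The spin structure is a homomorphism from the lattice to $\{\pm1\}$, so it is trivial on some primitive vector. Dividing by this direction gives a Riemannian submersion onto a circle. Consider the spinors that are parallel along the fibres and on which the horizontal unit vector acts by $i$. They are the spinors of a spin structure on the circle, and coupled Dirac-harmonic maps from the circle pull back to coupled ones from $M$. So it suffices to find a reduction for $m=1$, where $J_\nu=b\wedge a$.

Choose $\Lambda_0$ such that, after twisting by the spin structure, $V_1$ has a parallel orthonormal frame $a_1,b_1$ and $V_2,\dots,V_d$ have no parallel sections. Put $\psi_c=(a_1,cb_1)$ with $c\in\R$. Properties (a), (b) and (c) are evident, so Step 1 applies. In case (II), write $G[q]=g_0|q|^2$ on $e_0\wedge V_1$. The spinor $(a'e_0,b'e_0)$ lies in $\ker H_c$ if $\dot a'=g_0b'$ and $\dot b'=-g_0c^2a'$. For a suitable $c_0\neq0$ this system has a nonzero solution with the required periodicity. Step 2 then applies with $h=\pm(c-c_0)$ and without the variable $t$.
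\end{proof}

\subsection{Multiplicity}

\begin{proof}[Proof of Theorem \ref{many}]
We are in case (I) with $H=SO(n-1)$. So $Q$ and the $T$-invariant element $GQ$ lie in $\mathfrak t$, and the forms $w_i(\Lambda)\in\cH$ are independent coordinates of $\Lambda$.

{\bf Step 1:} Explicit critical points.

For $\xi\in\cH$ put $\theta_\xi=G[Q]\langle\xi,\nu\rangle\nu$, and let $W\xi$ be its harmonic part. The operator $W$ is symmetric and nonnegative. As in (b), its kernel is spanned by $\omega^*:=*\omega$.

Let $\eta\in\Theta$ be any point with $h^0=1$, and let $\xi\neq0$ be normal to $\Theta$ at $\eta$. Scale $b_1$ so that $\xi=\re(a_1b_1)$, and solve $\bar\partial\chi=i(W\xi-\theta_\xi)^{0,1}$ with $\chi$ of mean zero. The spinor
\begin{equation}\label{explicit}
\psi=(e^{-\chi}a_1\epsilon,\ e^{\chi}b_1\bar\epsilon)
\end{equation}
has current $\xi Q$. If
\begin{equation}\label{Psi}
w_1(\Lambda)=\Psi(\eta,\xi):=\eta+W\xi,
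\end{equation}
then $A(\psi)$ acts on $\epsilon$ by $i(\eta+W\xi-\theta_\xi)$. Hence $\psi$ is a critical point of $I_\Lambda$, and $\int G[J_\nu(\psi)]=(W\xi,\xi)$.

{\bf Step 2:} For almost every $\Lambda$, all these critical points are nondegenerate.

Fix $\eta$, $\xi$ and $w_2(\Lambda),\dots,w_d(\Lambda)$ subject to the conditions in Section 4.1. These exclude only a null set. Replace $(a_1,b_1)$ by $\delta(a_1,b_1)$, hence $\xi$ by $\delta^2\xi$. Then $\Lambda=\Lambda_0+\delta^2(W\xi)Q$ and $\psi=\delta\psi_1+O(\delta^3)$. For small $\delta$ this is, up to $\Gamma$, the nondegenerate critical point found in Step 1 of the previous proof, with $c=1$. The Hessians form an analytic Fredholm family in $\delta$, and their kernels contain the six-dimensional space $\mathfrak g\psi$. So \eqref{explicit} is nondegenerate for all but countably many $\delta>0$.

By Fubini's theorem, the degenerate parameters $(\eta,\xi,w_2(\Lambda),\dots,w_d(\Lambda))$ form a null set. The passage from the parameters to $\Lambda$ is a smooth map between manifolds of equal dimension, so the image of this set is null.

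{\bf Step 3:} For almost every $\omega$ and every $\Lambda$, \eqref{Psi} has solutions with $(W\xi,\xi)\to\infty$.

The zeros of a holomorphic one-form with simple zeros impose $g-1$ conditions on holomorphic one-forms. So some $g-1$ of them form a divisor with $h^0=1$. By following these zeros we get a smooth map $\xi\mapsto\eta(\xi)\in\Theta$ on an open cone in $\cH$. It is homogeneous of degree zero, and $\xi$ is normal to $\Theta$ at $\eta(\xi)$. Thus $\eta$ is the gradient of $(\xi,\eta(\xi))$, and $d\eta$ is symmetric. The normal spaces have dimension $2<2g$, so $d\eta_{\xi_0}\neq0$ for some $\xi_0$.

For almost every $\omega$ we have $(d\eta_{\xi_0}\omega^*,\omega^*)\neq0$, and the hyperplane $\Pi=(\omega^*)^\perp$ has dense image in $\cH/2\pi\cH_{\mathbb Z}$. Since $d\eta_{\xi_0}\xi_0=0$, the first condition implies $W\xi_0\neq0$. Write $\Psi(\xi)=\Psi(\eta(\xi),\xi)$. As $t\to\infty$,
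\[
\big(t^{-1}\operatorname{pr}_\Pi\Psi(t\xi),\ (\Psi(t\xi),\omega^*)\big)\longrightarrow\big(W\xi,\ (\eta(\xi),\omega^*)\big)
\]
in $C^1$ near $\xi_0$, and the limit is a local diffeomorphism into $\Pi\times\R$. So for a small neighbourhood $U$ of $\xi_0$ there are a ball $U'\subset\Pi$ and an open interval $U''$ with $\Psi(tU)\supset tU'+U''\omega^*$ for all large $t$. By the density of $\Pi$ and compactness of the torus, this set meets every coset of $2\pi\cH_{\mathbb Z}$ once $t$ is large. As $\Theta$ is invariant under this lattice, Step 3 follows.

{\bf Step 4:} Counting homotopy classes.

Let $\Omega$ be the product of the unit sphere of $\cH$ and $\operatorname{Hom}(\pi_1M,T)$, with its natural probability measure. We identify $\Lambda$ with its holonomy. By Steps 2 and 3 there is a compact set $\Omega'\subset\Omega$ of measure greater than $1-\varepsilon$ on which $I_\Lambda$ has $r$ nondegenerate critical points with different positive values of $\int G[J_\nu]$.

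Put $\pi_j(v)=(v/\|v\|,P_j^{-\int v})\in\Omega$. We claim that there are $j_0$ and an open set $\Omega''\supset\Omega'$ such that the class of $u_{\gamma_j,v}$ contains $r$ coupled solutions with different energies whenever $j\geq j_0$, $\|v\|\geq j_0$ and $\pi_j(v)\in\Omega''$. Otherwise a subsequence of counterexamples would be adapted to a point of $\Omega'$, contradicting Theorem \ref{transfer} and \eqref{excess}.

Fix $j$ and let $v$ run through the lattice points of large balls. By Weyl's theorem, $\pi_j(v)$ is equidistributed for the product of the spherical measure and the Haar measure of $\operatorname{Hom}(\pi_1M,\overline{\langle P_j\rangle})$. By Lemma \ref{geod}(1), these measures converge weakly to the measure of $\Omega$. So for large $j$ the set of $v$ with $\pi_j(v)\in\Omega''$ has lower density greater than $1-\varepsilon$. We take $\gamma=\gamma_j$.
\end{proof}

\subsection{Three-dimensional domains}

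\begin{proof}[Proof of Theorem \ref{three}]
Consider the metrics for which some $I_\Lambda$ has a reduction. They form an open set. Indeed, under a small change of the metric $\omega$ keeps nondegenerate zeros, $\nu$ varies continuously in $L^p$, and by (R1) the implicit function theorem continues the family $\psi_z$. By Theorem \ref{transfer} it remains to prove that this set is dense.

For an open and dense set of metrics, no spin structure on $M$ has harmonic spinors \cite{ADH}, and the harmonic form $\omega$ in a fixed nonzero class has nondegenerate zeros \cite[Lemma 5.1]{LMP}. We start from such a metric and take $\Lambda=\eta Q$ with $\eta\in\cH$. Then $\D_\Lambda$ is the sum of $\slashed\partial_{\pm\eta}=\slashed\partial\pm i\eta\cdot$ and of copies of the invertible operator $\slashed\partial$.

{\bf Step 1:} The choice of $\Lambda_0$.

The family $\slashed\partial_\eta$ has an index in $K^1(\cH/2\pi\cH_{\mathbb Z})$. By the families index theorem, its Chern character is given by the triple cup product (see \cite[Section 35.1]{KM} and \cite{Lin}). The index would vanish if some real number were missing from all the spectra. So each number $1/i$ is an eigenvalue of some $\slashed\partial_{\eta_i}$, and along a subsequence $\eta_i\to\eta_0$. Put $\Lambda_0=\eta_0Q$ and $Z=\ker\D_{\Lambda_0}\neq0$.

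For $z\in Z$ we have $J(z)=\jmath(z)Q$ with a real one-form $\jmath(z)$. We claim that $\jmath(z)\not\equiv0$ if $z\neq0$. On $\tilde M$ write $z=(z_1,z_2)$ in a parallel frame of $V_1$. Then $\jmath(z)(X)=\pm\langle z_1,X\cdot z_2\rangle$. In dimension three the spinors $X\cdot z_2$ fill the real orthogonal complement of $z_2\neq0$. So if $\jmath(z)\equiv0$, we may assume that $z_1=fz_2$ on an open set where $z_2\ne0$, with $f$ real. The Dirac equation gives $df=0$. By unique continuation, $z=\chi\otimes e$ on $\tilde M$ with a constant vector $e$. The holonomy then preserves $\pm e$, and $\chi$ is a harmonic spinor for some spin structure on $M$. This is excluded.

{\bf Step 2:} After a small conformal change, $J_\nu(z)\not\equiv0$ for all $z\in Z\setminus\{0\}$.

The two-forms $*\jmath(z)$ are conformally invariant and span a finite dimensional space $\mathcal V$. Let $\omega_f$ be the harmonic form in the given class after the metric is multiplied by $e^{2f}$. Among all $f$ in a small neighbourhood of zero, choose one for which the map $\phi\mapsto\phi\wedge\omega_f$ on $\mathcal V$ has the largest rank. Suppose that $\phi\neq0$ is in its kernel. The rank is locally constant, so $\phi\wedge\dot\omega\in\mathcal V\wedge\omega_f$ for every variation $\dot f$. Here $\dot\omega=-d\Delta^{-1}\langle d\dot f,\omega_f\rangle$. But $\dot f\mapsto*(\phi\wedge\dot\omega)$ is a pseudodifferential operator with principal symbol $-\langle*\phi,\xi\rangle\langle\omega_f,\xi\rangle/|\xi|^2\not\equiv0$, so it has infinite rank. Hence the kernel is zero, as required.

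We keep the gauge classes of the $\eta_i$. The smallest positive eigenvalue of $\slashed\partial_{\eta_i}$ still tends to zero. Indeed its inverse is the supremum of $(\psi,\slashed\partial_{\eta_i}\psi)/\|\slashed\partial_{\eta_i}\psi\|^2$, which changes by a bounded factor.

{\bf Step 3:} The reduction.

For $\Lambda$ near $\Lambda_0$ and small $z\in Z$ there is a unique small $\psi_z\in z+Z^\perp$ with $\nabla I_\Lambda(\psi_z)\in Z$. It satisfies $\psi_z=z+O(|\Lambda-\Lambda_0||z|+|z|^3)$. Conditions (R1) and (R2) hold with $N_z=Z$. By Step 2, $GJ_\nu(\psi_z)\not\equiv0$ for $z\neq0$, and
\[
I_{\Lambda_0}(\psi_z)=-\frac12\int_MG[J_\nu(z)]+O(|z|^6)<0
\]
on a small sphere $|z|=\rho$. This inequality persists for $\Lambda=\eta_iQ$ with $i$ large.

Let $\mathsf S(t)$ be the Schur complement of $\D_\Lambda-t$ on $Z$. It is strictly decreasing in $t$ on a fixed interval around zero, and it is singular at a small positive eigenvalue of $\D_\Lambda$. So $\mathsf S(0)$, which is the Hessian of $I_\Lambda(\psi_z)$ at $z=0$, has a positive direction. Hence the maximum of $I_\Lambda(\psi_z)$ on $\{|z|\leq\rho\}$ is positive. For small $\rho'$ the annulus $\cC=\{\rho'\leq|z|\leq\rho\}$ satisfies (R3). It is connected because $Z$ is a complex vector space.
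\end{proof}

\section{Appendix}

We first solve the equation for the normal displacement. Its potential degenerates at the zeros of $\omega$. The weight $\varrho$ plays the role of the auxiliary function used for such potentials by Shen \cite{Sh}.

\begin{proof}[Proof of Lemma \ref{normal}]
Put $\vartheta=k^2|\omega_j|^2/\varrho^2\in[0,1)$, so that $k/\varrho^2=(1-\vartheta)/\beta$. Bochner's formula gives $\frac12\Delta\varrho^2\geq k^2|\nabla\omega_j|^2-C\varrho^2$. We also have $|\nabla\varrho^2|^2\leq4k^4|\omega_j|^2|\nabla\omega_j|^2$. Therefore
\[
\varrho^{-1}\big(-\Delta+k^2|\omega_j|^2\big)\varrho^{-1}\geq\beta^{-2}(1-\vartheta)^2(1-3\vartheta)|\nabla\omega_j|^2+\vartheta-Ck^{-1}.
\]
Fix $\beta$ with $2\beta^{-2}\sup|\nabla\omega_j|^2\leq\frac1{12}$. Where $\vartheta\geq\frac16$, the right side is at least $\frac1{12}-Ck^{-1}$. Where $\vartheta\leq\frac16$, we have $|\omega_j|^2\leq\beta/k$. There $|\nabla\omega_j|$ is bounded below, because the zeros of $\omega$ are nondegenerate. So for large $j$ the right side is at least a fixed positive constant.

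Let $\mathcal J=-\Delta+k^2|\omega_j|^2K(s)$, acting on the flat bundle defined by \eqref{ansatz}. It is positive, hence invertible. Suppose that $|\mathcal Jy|\leq\varrho$. Kato's inequality and $K\geq1$ give $(-\Delta+k^2|\omega_j|^2)|y|\leq\varrho$. By the maximum principle, $|y|\leq C/\varrho$, and so $|\Delta y|\leq C\varrho$. Since $|\nabla\varrho|\leq C\varrho^2$, the weight is comparable to $\varrho(x)$ on a ball of radius $c/\varrho(x)$ about $x$. The interior gradient estimate on this ball gives $|dy|\leq C$. Thus
\[
\|y\|_\varrho\leq C\sup|\mathcal Jy|/\varrho .
\]
After division by $\varrho$, the main term on the right of \eqref{yeq} is bounded. The error term and its derivatives are then $O(k^{-1/2})$. So the contraction principle solves \eqref{yeq} in a fixed ball of the norm $\|\cdot\|_\varrho$. The derivatives of $\mathcal J$ and of the main term with respect to $(s_0,\sigma,\psi)$ are bounded in the same norms. Differentiating the equation gives the bounds on the derivatives of $y_j$. Periodicity follows from uniqueness.

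To prove \eqref{profile}, let $x_j\to x$ in $\tilde M$ with $\omega(x)\neq0$, and take any sequence of values of $s_0$. Rescale normal coordinates at $x_j$ by $k|\omega_j(x_j)|$, with first axis in the direction of $\omega_j(x_j)$. In the new coordinates $\mathsf x$ we have $s=s(x_j)+\mathsf x_1+o(1)$ on compact sets. Along a subsequence, $q(x_j)$ converges to some $q_\infty$, and the translates of $K,B,Y$ by $s(x_j)$ converge in $C^1_{\rm loc}$ to some $K_\infty,B_\infty,Y_\infty$. By elliptic estimates, a further subsequence of $-k|\omega_j(x_j)|y$ converges in $C^1_{\rm loc}(\R^m)$ to a bounded solution of
\[
-\Delta\eta+K_\infty(\mathsf x_1)\eta=B_\infty(\mathsf x_1)^*q_\infty .
\]
As $K_\infty\geq1$, there is only one bounded solution, namely $Y_\infty(\mathsf x_1)q_\infty$. Evaluating at $\mathsf x=0$ proves \eqref{profile}.
\end{proof}

The second step in the next proof is a version for compact operators of a theorem of Motzkin and Taussky \cite{MT}.

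\begin{proof}[Proof of Lemma \ref{arc}]
{\bf Step 1:} An eigenvalue problem.

The operator $J'_c$ maps spinors with values in $V_i$ to $V_i\wedge V_1$. For $i\geq1$, this space has no weight of $T$ in common with $V_0\wedge V_1$. So the spinors with values in $V_0=\R e_0$ are $H_c$-orthogonal to the others, and it suffices to find kernel elements $\varphi=(a'e_0,cb'e_0)$ of the restricted form. By $T$-invariance, $G[q]=g_0|q|^2$ on $e_0\wedge V_1$ with $g_0>0$. Put $\zeta=\langle e_0,(GJ'_c\varphi)\epsilon\rangle$. By \eqref{ab} and \eqref{Jnu}, the kernel equations are
\begin{equation}\label{system}
\bar\partial a'=\zeta a_1\nu^{0,1},\qquad\bar\partial b'=\bar\zeta b_1\nu^{0,1},\qquad\zeta=\frac{g_0}2\big(\overline{ca_1b'}-cb_1a'\big)_\perp .
\end{equation}
By Serre duality, the first two are solvable exactly when $\zeta$ is orthogonal in $L^2(M,\C)$ to all $(b_1\chi)_\perp$ and $(\overline{a_1\chi})_\perp$ with $\chi\in H^0(S)$. Let $\mathcal U$ be the space of such $\zeta$, and let $\operatorname{pr}$ be the orthogonal projection onto it. Define a compact operator on $\mathcal U$ by
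\[
\cK\zeta=-g_0\operatorname{pr}(b_1a')_\perp .
\]
Since $\int a'\bar\partial b'=-\int b'\bar\partial a'$, its adjoint is $\cK^*\zeta=g_0\operatorname{pr}(\overline{a_1b'})_\perp$. The $\mathcal U^\perp$-component of the third equation in \eqref{system} can always be satisfied by adding holomorphic sections to $a'$ and $b'$. Put
\[
\cK_t=\tfrac12(e^{it}\cK+e^{-it}\cK^*).
\]
If $\lambda(t)\neq0$ is an analytic branch of eigenvalues of $\cK_t$, it follows that $H_c$ has a kernel along the curve $c=e^{it}/\lambda(t)$. The curvature of this curve vanishes exactly where $\lambda+\lambda''=0$.

{\bf Step 2:} If $\lambda+\lambda''$ vanishes at $t=0$ for all branches, then $\cK$ is normal.

By Rellich's theorem \cite{Ka}, each nonzero eigenspace of $\cK_0$ has an orthonormal basis that continues to analytic unit eigenvectors $x(t)$. We differentiate $\cK_tx=\lambda x$ twice and use $\cK_t''=-\cK_t$. At $t=0$ this gives
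\[
(\lambda-\cK_0)x'=(\cK_0'-\lambda')x,\qquad\lambda+\lambda''=2\big((\lambda-\cK_0)x',x'\big).
\]
Let $\lambda>0$, and suppose that $\cK'_0$ preserves the eigenspaces of all larger eigenvalues. By the first equation, $x'$ is orthogonal to them. By the second, $(\lambda-\cK_0)x'=0$, so $\cK_0'x=\lambda'x$. By induction, $\cK_0'$ preserves all positive eigenspaces of $\cK_0$. In the same way it preserves all negative ones, and hence the kernel. So $\cK_0$ and $\cK'_0$ commute, which means that $\cK$ is normal.

{\bf Step 3:} $\cK$ is not normal.

We extend $\cK$ by zero on $\mathcal U^\perp$. Up to an operator of finite rank, it is the Green operator of $\bar\partial$ multiplied on both sides by bounded functions. These functions, and those in the finite rank part, are smooth away from the zeros of $\omega$. In a chart $w$ with $dw=\varpi$, the operator $\cK$ is therefore pseudodifferential of order $-1$. Up to a nonzero constant, its principal symbol is
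\[
\mathsf p=\frac{f(w)}{\xi_1+i\xi_2},\qquad f=\frac\kappa\varpi .
\]
The Green kernel is smooth off the diagonal. So in a smaller chart, the rest of $M$ contributes only smooth kernels to $\cK\cK^*$ and $\cK^*\cK$. There the commutator is pseudodifferential of order $-3$, and its principal symbol is a nonzero multiple of
\[
\{\mathsf p,\bar{\mathsf p}\}=-\frac{4i}{|\xi|^2}\im\frac{f\,\overline{f'}}{\xi_1+i\xi_2}.
\]
This does not vanish identically, because $f$ is not constant. By Step 2, some branch has $\lambda+\lambda''\neq0$ near $t=0$, and Step 1 gives the arc.
\end{proof}

\end{document}
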